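\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\tF}{\tilde F}
\newcommand{\lp}{\preccurlyeq}

\title{Resonances for Thin Barriers of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the decay rates of high frequency resonances $\lambda$ of $-\Delta+V\delta_\Gamma$, where $\Gamma\subset\R^d$ is any smooth compact hypersurface and $V\ge0$ may be as large as $(\Re\lambda)^\alpha$, $\alpha\le1$. No convexity or dynamical assumption is made. For $\alpha<5/6$ we prove $-\Im\lambda\ge(\frac{1-\alpha}{\diam\Gamma}-o(1))\log\Re\lambda$. For $5/6\le\alpha\le1$ we prove $-\Im\lambda\ge(\Re\lambda)^{-C(\alpha-5/6)-o(1)}$, with $C=2$ for every convex hypersurface and, when $\alpha<1$, for every plane curve. The circle shows that the constant $\frac{1-\alpha}{\diam\Gamma}$, the threshold $5/6$ and the value $C=2$ are optimal. For a fixed positive potential, we show that the constant $1/\diam\Gamma$ is attained for every $\Gamma$ at all but countably many couplings.
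\end{abstract}

\maketitle

\section{Introduction}

A wall that is much thinner than the wavelength is often modeled by a delta potential on a hypersurface. Quantum corrals \cite{BZH} and leaky quantum graphs \cite{Exner} are described in this way. Such a wall reflects part of a wave and transmits the rest. The rate at which waves escape is measured by the imaginary parts of the scattering resonances, and a resonance free region below the real axis is the main input in resonance expansions of waves \cite{DZ,GS}.

Let $\Gamma\subset\R^d$, $d\ge2$, be a smooth compact embedded hypersurface without boundary, not necessarily connected. Fix $V_0\in C^\infty(\Gamma)$ with $V_0\ge0$ and $V_0\not\equiv0$, and put
$$\Gamma_0:=\supp V_0,\qquad D:=\diam\Gamma_0 .$$
For $\mu\ge0$, let $P_\mu=-\Delta+\mu V_0\delta_\Gamma$ be the operator defined by the form $\|\nabla u\|^2+\mu\la V_0u,u\ra_\Gamma$ on $H^1(\R^d)$. Its \emph{resonances} are the poles of the meromorphic continuation of $(P_\mu-\lambda^2)^{-1}$ from $\Im\lambda>0$. We consider those with $|\arg\lambda|<\pi/2$.

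In applications the strength of the wall depends on the frequency $h^{-1}=\Re\lambda$. Galkowski \cite{Circle} explains why $\mu\sim h^{-\alpha}$, $\alpha\le1$, is the natural range, and solves the problem for the unit circle with $V_0$ constant. For $\alpha<5/6$, the resonances nearest the real axis have $-\Im\lambda\sim\frac{1-\alpha}2\log h^{-1}$ and come from waves bouncing along diameters. For $\alpha\ge5/6$, they have $-\Im\lambda\sim c\,h^{2(\alpha-5/6)}$ and come from waves gliding along the circle. Sharp resonance free regions for smooth \emph{strictly convex} $\Gamma$ were found in \cite{Memoir} for $\alpha<2/3$ and in \cite{Sabine} for $\alpha\le1$. These works describe glancing rays by the Melrose--Taylor parametrix, which requires nonvanishing curvature.

For a general $\Gamma$, the best result known to us is that of Galkowski and Smith \cite{GS}. It allows rough hypersurfaces and potentials of either sign, and gives
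$$-\Im\lambda\ge\Big(\frac{1/2-\alpha}{\diam\Gamma}-\e\Big)\log h^{-1}.$$
This has half of the circle's constant when $\alpha=0$, and it is empty when $\alpha\ge1/2$. A general barrier has flat parts, tangencies of infinite order, and rays that leave it and return, so one might expect it to confine waves much better than a circle. Our first theorem shows that, for $\alpha<5/6$, it cannot.

\begin{theorem}\label{t:log}
Let $0\le\alpha<5/6$ and $\e>0$. There is $\lambda_0$ such that, if $\lambda$ is a resonance of $P_\mu$ with $\Re\lambda\ge\lambda_0$ and $0\le\mu\le(\Re\lambda)^\alpha$, then
$$-\Im\lambda\ge\Big(\frac{1-\alpha}{D}-\e\Big)\log\Re\lambda .$$
\end{theorem}

The second theorem covers the rest of the range.

\begin{theorem}\label{t:poly}
There is a constant $C_\Gamma$, depending only on $\Gamma$, with the following property. Let $5/6\le\alpha\le1$ and $\e>0$. There is $\lambda_0$ such that, if $\lambda$ is a resonance of $P_\mu$ with $\Re\lambda\ge\lambda_0$ and $0\le\mu\le(\Re\lambda)^\alpha$, then
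$$-\Im\lambda\ge(\Re\lambda)^{-C_\Gamma(\alpha-5/6)-\e}.$$
The same holds with $C_\Gamma$ replaced by $2$ in each of the following cases:
\begin{enumerate}
\item[(a)] $d=2$, $\Gamma$ is arbitrary, and $\alpha<1$;
\item[(b)] $\Gamma$ bounds a convex, not necessarily strictly convex, domain.
\end{enumerate}
\end{theorem}

By \cite[Theorem 2]{Circle}, the constant in Theorem \ref{t:log}, the threshold $5/6$ and the exponent in (a) and (b) cannot be improved. In this sense, for $\alpha<1$, no smooth plane curve confines waves better than a circle of the same diameter. Theorem \ref{t:poly} also separates thin barriers from obstacles. For these the general lower bound on $-\Im\lambda$ is only exponential \cite{Burq}, and even a convex transparent obstacle can have $\Im\lambda=O(|\lambda|^{-\infty})$ \cite{PV}.

For frequency independent potentials, Theorem \ref{t:log} is optimal for every shape.

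\begin{theorem}\label{t:sharp}
Suppose that $V_0>0$. For all $\mu>0$ outside a countable set, the resonances of $P_\mu$ satisfy
$$\liminf_{\Re\lambda\to\infty}\frac{-\Im\lambda}{\log\Re\lambda}=\frac1{\diam\Gamma}.$$
\end{theorem}

\begin{remark}
We do not know whether $C_\Gamma=2$ is admissible for all $\Gamma$ when $d\ge3$ or $\alpha=1$, nor whether the exceptional set in Theorem \ref{t:sharp} can be nonempty. We also do not recover the lower order terms and bands found for strictly convex $\Gamma$ in \cite{Circle,Sabine}. Optimality for generic strictly convex $\Gamma$ was proved in \cite{Memoir}.
\end{remark}

The main new ingredient is Proposition \ref{p:airy}. Near a glancing ray of nonzero curvature, it bounds the trace of a resonant state on $\Gamma$ by $h^{-1/6}$ times its norm \emph{on the side that contains the tangent line}, up to a lower order error. The estimate is uniform in the coupling. For free waves, the exponent $1/6$ is that of \cite{Tataru,BGT}. When $\alpha<5/6$ the estimate shows that the barrier is too weak to bend a glancing wave. When $\alpha\ge5/6$ it shows that a gliding wave must radiate along its tangent lines. Where the curvature is small we use a tangential commutator argument of Melrose--Sj\"ostrand type \cite{MS}, \cite[Chapter 24]{Hor}. These local results are combined by minimizing the microlocal order of the resonant state plus a weight, a variant of the logarithmic weights of \cite{Martinez}. Propagation results for potentials that are singular on a hypersurface, but more regular than $\delta_\Gamma$, are in \cite{GaW,GW}. For frequency dependent delta potentials on the line, see \cite{DMW}. Theorem \ref{t:sharp} uses the principle that singularities of the wave trace produce resonances in logarithmic regions \cite{SZ}.

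Section \ref{s:pre} contains the glancing estimate and the microlocal setup. Theorems \ref{t:log} and \ref{t:poly} are proved in Section \ref{s:free}, and Theorem \ref{t:sharp} in Section \ref{s:exist}. We use the semiclassical calculus of \cite{Zw}, with the Weyl quantization $\Op$, and write $a\lesssim b$ for $a\le Cb$ with $C$ independent of $h$.

\section{Preliminaries}\label{s:pre}

\subsection{An estimate for equations of Airy type}

Let $\mathcal H$ be a Hilbert space. Let $\e>0$ be small, $\kappa>0$ and $h^{1/3}\le\eta_0\le1$. Suppose that $\eta$ and $R(y)=R_0+\int_0^yR'$, $y\in\R$, are bounded self-adjoint operators on $\mathcal H$ with
\begin{equation}\label{e:hyp}
\begin{gathered}
\kappa\le R'(y)\le(1+\e)\kappa,\qquad\|R_0\|\le C_0,\qquad\|[R_0,R'(y)]\|\le C_0h,\\
0\le\eta\le C_0\eta_0,\qquad\|[R_0,[R_0,\eta]]\|\le C_0h^2 .
\end{gathered}
\end{equation}
Let $v\in H^1(\R;\mathcal H)$ be supported in $|y|\le1$ and solve
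\begin{equation}\label{e:ode}
h^2v''+Rv=hF+h(\eta f+e)\,\delta(y),\qquad f:=v(0),
\end{equation}
where $F\in L^2(\R;\mathcal H)$ and $e\in\mathcal H$. Write $\|\cdot\|_\pm$ for the norm of $L^2(\{\pm y>0\};\mathcal H)$, and put
$$X_\pm:=\|v\|_\pm+\|hv'\|_\pm+\|F\|_\pm,\qquad X:=X_++X_-+h^{-1/2}\|e\|.$$
The notation $a\lp b$ means that $a\le C'h^{-C\e}b$ for small $h$, where $C$ is an absolute constant and $C'=C'(\e,\kappa,C_0)$.

\begin{prop}\label{p:airy}
Under these assumptions,
\begin{gather}
\|\eta f+e\|\lp\eta_0h^{-1/6}X_++h^{1/18}X,\label{e:A1}\\
\|v\|_{L^2(0,2h^{1/4})}\lp h^{1/16}X_++h^{2/9}X,\label{e:A2}\\
\|f\|\lp h^{-1/6}X,\qquad\sup_{|y|\le h^{1-\e}}\|v(y)-f\|\lp X.\label{e:A3}
\end{gather}
\end{prop}

\begin{proof}
Put $\Lambda=h^{-\e}$ and $\vartheta=\Lambda h^{2/3}$. If $\theta'\in C_c^\infty(\R)$, Fourier inversion gives
\begin{equation}\label{e:comm}
\|[\theta(R_0/\ell),S]\|\lesssim\ell^{-1}\|[R_0,S]\|
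\end{equation}
for bounded $S$. Hence $\tv=\theta(R_0/\ell)v$ solves $h^2\tv''+R\tv=h\tF$ in $y\ne0$, with
\begin{equation}\label{e:tF}
\|\tF(y)\|\lesssim\|F(y)\|+|y|\ell^{-1}\|v(y)\|.
\end{equation}
For whichever $\tv$ is under discussion, set $p=h\tv'$, $m=\|\tv\|^2$ and $E=\|p\|^2+\la R\tv,\tv\ra$. In $y\neq0$ we have $hm'=2\Re\la p,\tv\ra$ and
\begin{align}
E'&=\la R'\tv,\tv\ra+2\Re\la\tF,p\ra,\label{e:E}\\
\|p\|^2-\la R\tv,\tv\ra&=\tfrac12h^2m''-h\Re\la\tF,\tv\ra.\label{e:m}
\end{align}
Fix a smooth nonincreasing $\zeta$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Put $\zeta_\ell=\zeta(R_0/\kappa\ell)$ and $\chi_0(y)=\zeta(|y|/2)$.

\smallskip
\emph{Step 1: the region $y\ge\vartheta$.} We claim that, for $\ell\ge\vartheta$,
\begin{equation}\label{e:I}
I(\ell):=\int_\ell^{2\ell}\big(\|\zeta_\ell v\|^2+\ell^{-1}\|\zeta_\ell hv'\|^2\big)\,dy\lp\ell^{1/2}X_+^2 .
\end{equation}
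Since $I(\ell)=0$ for $\ell\ge1$, let $\ell<1$. Take $\tv=\zeta_\ell v$, so that
$$\la R\tv,\tv\ra\le(1+\e)\kappa(\ell+y)m\quad\text{for }y>0.$$
Fix an integer $k\ge\max(3,1/\e)$, let $\gamma=\frac12-\e$ and $\chi=\chi_0(y/\Lambda\ell)$, and put
$$w=\frac{(y/\ell)^k}{(1+y/\ell)^{k+\gamma}},\qquad w_1=\frac{k\ell w}{y(\ell+y)},\qquad w_2=\frac{\gamma w}{\ell+y},$$
so that $w'=w_1-w_2$. Expand $\int_0^\infty(\chi wE)'=0$. Use \eqref{e:m} to eliminate $\la R\tv,\tv\ra$ from $w_1E$ and $\|p\|^2$ from $w_2E$. This gives
\begin{multline*}
\int\chi\big(2w_1\|p\|^2+w\la R'\tv,\tv\ra-2w_2\la R\tv,\tv\ra\big)
=\int|\chi'|wE+\frac{h^2}2\int\big(\chi(w_1+w_2)\big)''m\\
-\int\chi\Re\big(2w\la\tF,p\ra+h(w_1+w_2)\la\tF,\tv\ra\big).
\end{multline*}
Since $2\gamma(1+\e)\le1-\e$, the left side is at least $\int\chi(2w_1\|p\|^2+\e\kappa wm)$.

On the right, the terms containing derivatives of $\chi$ are at most $C\Lambda^{-\gamma}I(\Lambda\ell)$. Next, $h^2|(w_1+w_2)''|\lesssim h^2y^{-3}w$. For $y\ge Ch^{2/3}$, with $C$ large, this is absorbed by $\e\kappa w/2$. For $y\le Ch^{2/3}$ it is $O(\Lambda^{-k})=O(h)$. Finally, on $[0,2\Lambda\ell]$ we have
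$$\|\tF\|_{L^2}\lesssim\Lambda X_+,\qquad w^2/w_1\lesssim\Lambda^2\ell,\qquad w_1+w_2\lesssim\ell^{-1}.$$
So the last integral is bounded by $\int\chi w_1\|p\|^2+C\Lambda^4(\ell+h/\ell)X_+^2$. As $\ell\ge h^{2/3}$, we obtain
$$I(\ell)\lesssim\Lambda^{-\gamma}I(\Lambda\ell)+\Lambda^4\ell^{1/2}X_+^2 .$$
Iterating at most $1+1/\e$ times proves \eqref{e:I}.

\smallskip
\emph{Step 2: the part where $R_0\gtrsim-h^{2/3}$.} Define
$$\theta_-=\zeta(1+h^{-2/3}R_0),\qquad\theta_\vartheta=\zeta_{\vartheta/2}-\theta_-,\qquad\theta_\ell=\zeta_{\ell/2}-\zeta_{\ell/4}\quad(\ell=2^j\vartheta,\ j\ge1).$$
These operators sum to the identity, and only $O(\log h^{-1})$ of them are nonzero. Take $\tv=\theta_\ell v$ with $\ell=2^j\vartheta$, $j\ge0$. On the range of $\theta_\ell$ we have $\zeta_\ell=1$. There also $R_0\ge\kappa\ell/8$ if $j\ge1$, and $R_0\ge-h^{2/3}/2$ if $j=0$. Hence, for $y>0$,
$$\hat E:=E+(2h^{2/3}-\kappa y)_+m\ge\|p\|^2+c\max(h^{2/3},\ell/\Lambda)\,m .$$
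By \eqref{e:E},
$$\hat E'\ge-2\|\tF\|\hat E^{1/2}-Ch^{-2/3}\mathbf 1_{\{\kappa y<2h^{2/3}\}}\hat E.$$
Apply Gronwall's inequality backwards from $y'\in[\ell,2\ell]$ and average over $y'$. For $0<y\le\ell$ this gives $\hat E(y)\lesssim I(\ell)+\ell\|\tF\|^2_{L^2(0,2\ell)}$. Thus, by \eqref{e:tF} and \eqref{e:I},
\begin{equation}\label{e:dy}
\sup_{0<y\le\ell}\big(\|\theta_\ell hv'\|^2+\ell\|\theta_\ell v\|^2\big)\lp\ell^{1/2}X_+^2 .
\end{equation}
Summing over $\ell$, we find that $v_1=(1-\theta_-)v$ satisfies
\begin{equation}\label{e:v1}
\sup_{0<y\le\vartheta}\big(\|hv_1'\|+h^{1/6}\|v_1\|\big)\lp X_+ .
\end{equation}
Writing $v=\zeta_{\ell/2}v+\sum_{\ell'\ge2\ell}\theta_{\ell'}v$ and using \eqref{e:I} and \eqref{e:dy}, we also get
\begin{equation}\label{e:layer}
\int_\ell^{2\ell}\|v\|^2\lp\ell^{1/2}X_+^2,\qquad\ell=2^j\vartheta,\quad j\ge0 .
\end{equation}

\smallskip
\emph{Step 3: the part where $R_0\le0$.} Take $\tv=\theta_-v$ and $\tilde f=\tv(0)$. Let $\chi=\chi_0(y/\vartheta)$ for $y\ge0$ and $\chi=\chi_0(y/h^{4/9})$ for $y\le0$. Put
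$$Q:=\int_\R\chi\big(\|p\|^2+\kappa|y|m\big)+\int_{-\infty}^0\chi\la|R_0|\tv,\tv\ra .$$
Comparing $\tv(y)$ with its values on $[h^{2/3},2h^{2/3}]$ gives $m(y)\lesssim h^{-4/3}Q$ for $|y|\le2h^{2/3}$. Therefore
\begin{equation}\label{e:coer}
h^{4/3}\|\tilde f\|^2+h^{2/3}\int\chi m\lesssim Q .
\end{equation}
In $y>0$, expand $\int_0^\infty(y\chi E)'=0$ and use \eqref{e:m} in the term $\chi E$:
\begin{multline*}
h\Re\la p(0+),\tilde f\ra+\int_0^\infty\chi\big(2\|p\|^2+\kappa ym\big)\\
\le C\vartheta I(\vartheta)+\int_0^\infty\chi\|\tF\|\big(2y\|p\|+h\|\tv\|\big)
\lp hX_+^2+h^{2/3}X_+Q^{1/2}.
\end{multline*}
In $y<0$ we have $R(y)\le R_0-\kappa|y|$. Integrating \eqref{e:m} against $\chi$ gives
\begin{multline*}
-h\Re\la p(0-),\tilde f\ra+\int_{-\infty}^0\chi\big(\|p\|^2+\kappa|y|m+\la|R_0|\tv,\tv\ra\big)\\
\lesssim h^{10/9}X^2+\int_{-\infty}^0\chi\big(h\|F\|+h^{1/3}|y|\|v\|\big)\|\tv\|
\lesssim h^{10/9}X^2+h^{5/9}XQ^{1/2}.
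\end{multline*}
We add these inequalities. The jump of $p$ is $\theta_-(\eta f+e)$, and
$$\Re\la\theta_-\eta f,\theta_-f\ra=\la\eta\tilde f,\tilde f\ra+\tfrac12\la[\theta_-,[\theta_-,\eta]]f,f\ra .$$
By \eqref{e:comm}, used twice, the double commutator is $O(h^{2/3})$. By \eqref{e:v1} and \eqref{e:coer}, the resulting errors satisfy
$$h^{5/3}\|f\|^2+h\|e\|\|\tilde f\|\lp h^{1/3}Q+h^{4/3}X_+^2+h^{5/6}XQ^{1/2}.$$
Absorbing the terms in $Q$, we conclude that
\begin{equation}\label{e:Q}
Q+h\la\eta\tilde f,\tilde f\ra\lp hX_+^2+h^{10/9}X^2 .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Since $\eta_0\le\eta_0^2h^{-1/3}$ and $\eta_0\le1$,
$$\|\eta\tilde f\|^2\lesssim\eta_0\la\eta\tilde f,\tilde f\ra\lp\eta_0^2h^{-1/3}X_+^2+h^{1/9}X^2 .$$
With \eqref{e:v1}, this gives \eqref{e:A1}. Estimate \eqref{e:A2} and the bound on $\|f\|$ follow from \eqref{e:v1}--\eqref{e:Q}.

Let $Y$ be the supremum in \eqref{e:A3}. Then $Y^2\le\Lambda h^{-1}\int_{|y|\le\Lambda h}\|hv'\|^2$. The part of the integral with $y>0$ is $\lp hX^2$, by \eqref{e:v1} and \eqref{e:Q}. For $y<0$, integrating \eqref{e:E} for $v$ itself from $-\infty$ gives $\|hv'\|^2+\la Rv,v\ra\lesssim X^2$. Hence, for $-\Lambda h\le y<0$,
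$$\|hv'\|^2\lesssim X^2+\la|R_0|\tv,\tv\ra+h^{2/3}\|v\|^2 .$$
It follows that $Y^2\lp X^2+h^{-1}Q+h^{2/3}(\|f\|^2+Y^2)$, and so $Y\lp X$.
\end{proof}

\subsection{Resonant states}

Let $\mathcal R_0(\lambda)$ be the outgoing free resolvent and $G(\lambda)\phi=\mathcal R_0(\lambda)(\phi\delta_\Gamma)|_\Gamma$. By \cite{GS}, a point $\lambda$ with $\Re\lambda>0$ is a resonance of $P_\mu$ exactly when $I+\mu V_0G(\lambda)$ has a nontrivial kernel in $L^2(\Gamma)$. In that case $\Im\lambda\le0$, and there is a nonzero $u\in H^1_{\rm loc}$ with
\begin{equation}\label{e:rep}
u=-\mathcal R_0(\lambda)(\mu V_0u\,\delta_\Gamma).
\end{equation}

Theorems \ref{t:log} and \ref{t:poly} are proved by contradiction. Until the end of Section \ref{s:free}, we fix $0\le\alpha\le1$ and a sequence of couplings and resonances with
$$\lambda=h^{-1}-i\tau,\qquad h\to0,\qquad0\le\mu\le h^{-\alpha},\qquad\frac{\tau}{\log h^{-1}}\to M\in[0,\infty).$$
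All asymptotics refer to this sequence. Put $z=h\lambda$ and $\eta=h\mu V_0$, so that $\eta=O(h^{1-\alpha})$ in $C^\infty(\Gamma)$. Then
\begin{equation}\label{e:u}
(-h^2\Delta-z^2)u=-h\psi\delta_\Gamma,\qquad\psi:=\eta u|_\Gamma .
\end{equation}
Choose $\varrho$ with $\Gamma\subset B(0,\varrho-1)$, let $B=B(0,\varrho)$, and normalize $\|u\|_{L^2(B)}=1$. If $\chi\in C_c^\infty(\R^d)$ is real and equal to $1$ near $\Gamma$, then
\begin{equation}\label{e:ims}
\|h\nabla(\chi u)\|^2+h\la\eta u,u\ra_\Gamma=\Re z^2\,\|\chi u\|^2+h^2\|u\nabla\chi\|^2 .
\end{equation}
Thus $\|u\|_{L^2(\Gamma)}\lesssim h^{-1/2}$, and by \eqref{e:rep} $u$ is polynomially bounded in $h^{-1}$ on compact sets. Before applying a pseudodifferential operator to $u$, we tacitly cut $u$ off far from the region under study.

The \emph{order} of a polynomially bounded family $w$ at a point $\rho$ of phase space is the supremum of those $\sigma$ such that $\|Aw\|_{L^2}=O(h^\sigma)$ for some $A$ elliptic at $\rho$. It is a lower semicontinuous function of $\rho$, with values in $(-\infty,\infty]$. If it exceeds $\sigma$ on the compact support of $a$, then $\|\Op(a)w\|=O(h^\sigma)$. We write $s(\rho)$ for the order of $u$ at $\rho\in T^*\R^d$.

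Let $\varphi_t(x,\xi)=(x+t\xi,\xi)$. Away from $\Gamma_0$, ellipticity gives $s=\infty$ off $S^*\R^d$. Away from the diagonal, the kernel of $\mathcal R_0(\lambda)$ is $e^{i|x-x'|/h}$ times a polynomially bounded amplitude, each derivative of which costs a factor $\log h^{-1}$. So \eqref{e:rep} and integration by parts give
\begin{equation}\label{e:out}
s(x,\xi)=\infty\quad\text{if the ray }\{x-t\xi:t\ge0\}\text{ misses }\Gamma .
\end{equation}
Let $b\in S_{\delta}$, $\delta<1/2$, be compactly supported, and let $B_t=\Op(b\circ\varphi_{-t})$. Then $\partial_tB_t=-\frac i{2h}[-h^2\Delta,B_t]$ exactly, and \eqref{e:u} gives
\begin{equation}\label{e:egorov}
\frac d{dt}\|B_tu\|^2=2\tau\|B_tu\|^2+\Im\la\psi,B_t^*B_tu\ra_\Gamma+O(h^\infty).
\end{equation}
The boundary term is $O(h^\infty)$ while the support of $b\circ\varphi_{-t}$ is at distance at least $ch^\delta$ from $\Gamma_0$. In particular,
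\begin{equation}\label{e:free}
s(\varphi_t\rho)=s(\rho)-Mt\quad\text{along segments that miss }\Gamma_0 .
\end{equation}

\subsection{Reduction to an equation in the normal variable}

Use normal coordinates $(y,x')$ near $\Gamma$, where $y$ is the signed distance. Let $J$ be their Jacobian and $\tu=J^{1/2}u$. Then \eqref{e:u} becomes
$$h^2\partial_y^2\tu+R(y)\tu=(1-z^2)\tu+h\psi\,\delta(y).$$
Here $R(y)$ is a smooth family of formally self-adjoint differential operators on $\Gamma$, with principal symbol $r=1-|\xi'|_y^2$. On $S^*\R^d$ we have $\xi_y^2=r$. Along $\varphi_t$,
$$\dot y=\xi_y,\qquad\dot\xi_y=\tfrac12\partial_yr,$$
and $(x',\xi')$ follows $H_{-r/2}$. A point $\rho\in S^*\R^d$ over $\Gamma$ is \emph{transversal} if $r>0$ and \emph{glancing} if $r=0$. At a glancing point we put $\kappa(\rho)=\partial_yr$. Up to sign, this is twice the normal curvature of $\Gamma$ in the direction of $\rho$.

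A \emph{tangential} operator is one of the form $A=\Op(a)$, with $a=a(y,x',\xi')\in C_c^\infty$, acting in $x'$. The function $v=A\tu$ solves \eqref{e:ode} with
\begin{equation}\label{e:Fe}
hF=[h^2\partial_y^2+R,A]\tu+(1-z^2)v,\qquad e=[A,\eta]u|_\Gamma,\qquad\eta f+e=A\psi .
\end{equation}
Throughout, $A_1$ denotes a tangential operator whose symbol equals $1$ near $\supp a$, and we omit $O(h^\infty)$ errors. On an interval, $\|hw'\|\lesssim\|w\|+\|h^2w''\|$. Applying this and the equation separately on each side of $\Gamma$, and using the trace inequality $h\|w(0)\|^2\le2\|w\|\|hw'\|$, we get
\begin{equation}\label{e:X}
X_\pm\lesssim\log h^{-1}\,\|A_1\tu\|_\pm,\qquad X\lesssim\log h^{-1}\,\|A_1\tu\| .
\end{equation}
Pairing \eqref{e:ode} with $v$ and taking real and imaginary parts gives
\begin{gather}
\|hv'\|^2+h\la\eta f,f\ra=\la Rv,v\ra+O(h\log h^{-1})\|A_1\tu\|^2,\label{e:re}\\
\Im\la F,v\ra+\Im\la e,f\ra=0.\label{e:im}
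\end{gather}
If $r\le c$ on $\supp a$, then $\la Rv,v\ra\le c\|v\|^2+O(h)\|A_1\tu\|^2$ by G\aa rding's inequality.

For $q=(y,x',\xi')$, let $n(q)$ be the order of $\tu$ at $q$ defined with tangential operators. It is lower semicontinuous, and $s(\rho)\ge n(q)$ for every $\rho\in T^*\R^d$ over $q$.

\section{Resonance Free Regions}\label{s:free}

\subsection{Analysis away from glancing}

Let $q\in T^*\Gamma$ have $r(q)>0$, and let $\rho_\pm$ be the points over $q$ with $\xi_y=\pm\sqrt r$. By \eqref{e:free}, $s(\varphi_t\rho_\pm)+Mt$ has a constant value $s^{\rm in}_\pm$ for small $t<0$, and a constant value $s^{\rm out}_\pm$ for small $t>0$. Let $k$ be the order of $u|_\Gamma$ at $q$.

\begin{lemma}\label{l:trans}
\begin{enumerate}
\item[(a)] $s(\rho_\pm)=\min(s_\pm^{\rm in},s_\pm^{\rm out})$ and $n(q)=\min_\pm s(\rho_\pm)$.
\item[(b)] $k\ge\min(s_+^{i},s_-^{j})$ for all $i,j\in\{{\rm in},{\rm out}\}$.
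\item[(c)] $s_\pm^{\rm out}\ge\min(s_\pm^{\rm in},k+1-\alpha)$, and likewise with ${\rm in}$ and ${\rm out}$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the usual factorization \cite[\S\S23.2, 24.2]{Hor}. Microlocally near $q$, and modulo $O(h^\infty)$,
$$h^2\partial_y^2+R+z^2-1=-(hD_y-\tilde E_\pm)(hD_y+E_\pm).$$
Here $E_\pm$ and $\tilde E_\pm$ are tangential, smooth across $y=0$, and have symbols $\pm\sqrt r+O(h\log h^{-1})$. In $y\ne0$, the function $w_\pm=(hD_y+E_\pm)\tu$ solves $(hD_y-\tilde E_\pm)w_\pm=O(h^\infty)$. The energy estimate for this evolution equation transports microlocal bounds along the rays, in both directions and up to $y=0$. The loss over a distance $\ell$ is $h^{-C\ell}$.

The operator $hD_y+E_\pm$ is elliptic at $\xi_y=\pm\sqrt r$, and $hD_y-\tilde E_\pm$ is elliptic at all other $\xi_y$. Hence the two one-sided traces of $w_\pm$ have orders $s_\pm^{\rm in}$ and $s_\pm^{\rm out}$ at $q$, and the tangential order of $w_\pm$ at $q$ is at least their minimum. This gives $s(\rho_\pm)\ge\min(s_\pm^{\rm in},s_\pm^{\rm out})$, and the reverse inequality is lower semicontinuity. Since $w_+-w_-=(E_+-E_-)\tu$, the formula for $n(q)$ follows.

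The jump of $w_\pm$ across $y=0$ is $-i\eta u|_\Gamma$, which proves (c). The difference between a trace of $w_+$ and a trace of $w_-$ is therefore $(E_+-E_-+c\eta)u|_\Gamma$ with $c\in\{0,i,-i\}$. This operator is elliptic because $\eta$ is real, which proves (b).
\end{proof}

\begin{lemma}\label{l:ns}
For every $q$, $n(q)$ is the minimum of $s$ over the points of $S^*\R^d$ above $q$, with $\min\emptyset=\infty$. Moreover, the minimum of $s$ over $S^*\R^d|_{\overline B}$ is at most $0$.
\end{lemma}

\begin{proof}
If $r(q)<0$, then \eqref{e:re} gives $n(q)\ge n(q)+\frac13$, so $n(q)=\infty$. The case $y=0$, $r>0$ is Lemma \ref{l:trans}.

In the remaining cases, let $\sigma$ be less than the stated minimum. There is $\Theta>\sqrt{r(q)}$ such that $s>\sigma$ at all points over $q$ with $|\xi_y|\le4\Theta$. For $y\ne0$ this holds because $s=\infty$ off $S^*\R^d$. At a glancing point it holds for small $\Theta$ by lower semicontinuity. If $a$ is supported close to $q$, the part of $v=A\tu$ with $|\xi_y|\le2\Theta$ is $O(h^\sigma)$. By \eqref{e:re}, the rest has norm at most
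$$\|hv'\|/2\Theta\le\tfrac12\|v\|+O(h^{2/5})\|A_1\tu\|.$$
So $n(q)\ge\min(\sigma,n(q)+\frac13)$, and hence $n(q)\ge\sigma$.

Now suppose that $s>\sigma>0$ on $S^*\R^d|_{\overline B}$, and hence over a neighborhood of $\overline B$. By the first part, $s>\sigma$ at all points of $T^*\R^d$ over that neighborhood. Take $\chi$ supported there and equal to $1$ on $B$. The part of $\chi u$ with $|\xi|\le2$ is $O(h^\sigma)$. So is $u\nabla\chi$, by ellipticity away from $\Gamma$. Then \eqref{e:ims} gives $\|\chi u\|^2\le\frac13\|\chi u\|^2+O(h^{2\sigma})$, contrary to the normalization.
\end{proof}

\subsection{Analysis at glancing: arbitrary curvature}

\begin{lemma}\label{l:glance}
There is $C_1=C_1(\Gamma)$ with the following property. Let $\rho_0=(x_0,\xi_0)$ be glancing, with $s(\rho_0)<\infty$, and let $|\kappa(\rho_0)|<\e\le1+\max|\kappa|$. For all small $T>0$, there are $\rho^\pm=(x^\pm,\xi^\pm)\in S^*\R^d$ such that
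\begin{gather*}
|x^\pm-(x_0\pm T\xi_0)|\le C_1\e T^2,\qquad|\xi^\pm-\xi_0|\le C_1\e T,\\
s(\rho^-)\le s(\rho_0)+MT,\qquad s(\rho^+)\le s(\rho_0).
\end{gather*}
\end{lemma}

\begin{proof}
Let $q_0$ be the projection of $\rho_0$, and let $q(t)\in T^*\Gamma$ be the unit speed geodesic of $\Gamma$ with $q(0)=q_0$. In local coordinates, put
$$\omega_t=\frac{y^2}{(\e T^2)^2}+\frac{|(x',\xi')-q(t)|^2}{(\e^2T^2)^2}.$$
Let $\Phi(\sigma)=e^{1/\sigma}$ for $\sigma<0$, and $\Phi(\sigma)=0$ otherwise. Then $\Psi=(-2\Phi\Phi')^{1/2}$ is smooth. For $-T\le t\le0$, and a constant $L\ge1$ to be chosen, let
$$a_t=\Phi(\omega_t-1+Lt/T),\qquad b_t=\Psi(\omega_t-1+Lt/T).$$
On their support, $\omega_t\le2L$. Since $r(0,q(t))=0$, we have there, for small $T$,
\begin{gather*}
r\le\Theta^2,\quad\text{where }\Theta=CL^{1/4}\e T,\\
\Theta|\partial_y\omega_t|\le CL^{3/4}/T,\qquad(\partial_t+H_{-r/2})\omega_t=O_{\e,L}(1).
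\end{gather*}
The constant $C$ depends only on $\Gamma$.

Put $\mathcal M(t)=\|\Op(a_t)\tu\|^2$ and $w=\Op(b_t)\tu$. Take for $A_1$ a cutoff to a fixed neighborhood of $q_0$ on which $n>s(\rho_0)-\frac1{12}$. This is possible by Lemma \ref{l:ns}. Add \eqref{e:im}, with $A=\Op(a_t)$, to $\mathcal M'(t)$. By \eqref{e:Fe} and the symbol calculus,
\begin{multline*}
\mathcal M'=2\tau\mathcal M+\big\la\Op\big((\partial_t+H_{-r/2})a_t^2\big)\tu,\tu\big\ra+\Re\la\Op(\partial_ya_t^2)hD_y\tu,\tu\ra\\
+\Im\la e,f\ra+O(h)\|A_1\tu\|^2 .
\end{multline*}
We estimate the three middle terms modulo $O(h^{1/3})\|A_1\tu\|^2$. Note that $d(a_t^2)=-b_t^2\,d(\omega_t+Lt/T)$. So the first term is $(-L/T+O_{\e,L}(1))\|w\|^2$. Applying \eqref{e:re} to $w$ gives, modulo the same errors,
$$\|hw'\|^2+h\|\eta^{1/2}w(0)\|^2\le\Theta^2\|w\|^2,\qquad h\|w(0)\|^2\le2\Theta\|w\|^2 .$$
Hence the second term is at most $CL^{3/4}T^{-1}\|w\|^2$ in absolute value.

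For the third, $\la e,f\ra$ is to leading order the quadratic form on $\Gamma$ with symbol $-iha_t\{a_t,\eta\}=\frac i2hb_t^2\{\omega_t,\eta\}$. Since $V_0\ge0$ is smooth and $h\mu\le1$, we have $|\nabla\eta|\lesssim\eta^{1/2}$. So this term is bounded by
$$O_{\e,L}(T^{-2})\,h\|\eta^{1/2}w(0)\|\|w(0)\|\le O_{\e,L}(T^{-2}\Theta^{3/2})\|w\|^2=O_{\e,L}(T^{-1/2})\|w\|^2.$$

Choose $L$ large, depending only on $\Gamma$, and then $T$ small, with $MT<\frac1{12}$. We obtain $\mathcal M'\le2\tau\mathcal M+O(h^{1/3})\|A_1\tu\|^2$. Since $a_0(q_0)\ne0$, Gronwall's inequality gives
$$s(\rho_0)=n(q_0)\ge\min\Big(\min_{\supp a_{-T}}n,\ s(\rho_0)+\tfrac1{12}\Big)-MT .$$
By Lemma \ref{l:ns}, there is $\rho^-\in S^*\R^d$ over $\supp a_{-T}$ with $s(\rho^-)\le s(\rho_0)+MT$, and it has $|\xi_y|\le\Theta$. For small $|t|$, the geodesic $q(t)$ has Euclidean acceleration at most $\e$. This gives the bounds on $x^-$ and $\xi^-$.

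For $\rho^+$, use $a_t=\Phi(\omega_t-1-Lt/T)$ on $0\le t\le T$. The same estimates give $\mathcal M'\ge-O(h^{1/3})\|A_1\tu\|^2$, because $\tau\ge0$.
\end{proof}

\subsection{Analysis at glancing: nonzero curvature}

\begin{lemma}\label{l:curved}
Let $\rho_0$ be glancing, with $\kappa(\rho_0)\ne0$ and $\sigma:=s(\rho_0)<\infty$. For all small $T>0$:
\begin{enumerate}
\item[(a)] if $\alpha<5/6$, then $s(\varphi_{-T}\rho_0)\le\sigma+MT$;
\item[(b)] if $\alpha\ge5/6$ and $M=0$, then $\min_\pm s(\varphi_{\pm T}\rho_0)\le\sigma+\alpha-5/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Increasing $\alpha$ if necessary, assume that $\alpha\ge2/3$. Orient $y$ so that $\kappa=\kappa(\rho_0)>0$. Then $\varphi_t\rho_0$ lies in $y>0$ for small $t\ne0$. Let $q_0$ be the projection of $\rho_0$.

Given $\e>0$, replace $R(y)$ by
$$ZR(0)Z+\int_0^y\big(\kappa+Z(R'(y')-\kappa)Z\big)\,dy'.$$
Here $Z$ is a self-adjoint microlocal cutoff to a small neighborhood of $q_0$ in $T^*\Gamma$, and $R'$ is extended as a constant on each side of a small interval around $0$. The new family satisfies \eqref{e:hyp}, with $\eta_0=h^{1-\alpha}$ and a slightly smaller $\kappa$. If $a$ is supported close enough to $q_0$, the equation for $v=A\tu$ changes by $O(h^\infty)$. So Proposition \ref{p:airy} applies to $v$.

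Let $\sigma_+\ge\sigma$ be the tangential order of $\tu$ at $q_0$ computed with $\|\cdot\|_+$. Let $\sigma_\psi$ be the order of $\psi$ at $q_0$. Using \eqref{e:A1} and \eqref{e:X}, shrinking the supports and letting $\e\to0$, we get
\begin{equation}\label{e:psi}
\sigma_\psi\ge\min\big(\sigma_++\tfrac56-\alpha,\ \sigma+\tfrac1{18}\big).
\end{equation}

We next show that
\begin{equation}\label{e:straight}
\sigma_\psi>\sigma\quad\Longrightarrow\quad s(\varphi_{-T}\rho_0)\le\sigma+MT\ \text{ for small }T>0.
\end{equation}
Let $a=1$ near $q_0$. Apply \eqref{e:egorov} for $-T\le t\le0$, with $b\in C_c^\infty$ supported near $\rho_0$. For small $T$, the support of $b\circ\varphi_{-t}$ lies over the interior of $\{a=1\}$. In normal coordinates, $B_t^*B_t$ has a real, compactly supported principal symbol $c$. Hence
$$B_t^*B_tu|_\Gamma=\int h^{-1}K(y/h)v(y)\,dy+O(h^{1/2}X).$$
Here $K$ is a Schwartz function with values in bounded operators on $L^2(\Gamma)$, and $\mathcal C=\int K$ has the real principal symbol $c|_{y=\xi_y=0}$. By \eqref{e:A3}, $\|B_t^*B_tu|_\Gamma-\mathcal Cf\|\lp X$. Also, $\Im\la\eta f,\mathcal Cf\ra=O(h)\|f\|^2$. Using $A\psi=\eta f+e$ and \eqref{e:A3} again,
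$$|\Im\la\psi,B_t^*B_tu\ra_\Gamma|\lp\|A\psi\|X+h\|f\|^2+\|e\|\|f\|\lp\|A\psi\|X+h^{1/3}X^2 .$$
If $\sigma_\psi>\sigma$, and $\e$ and $\supp a$ are small, the right side is $O(h^{2\sigma+c_0})$ for some $c_0>0$. Then \eqref{e:egorov} gives
$$\sigma\ge\min\big(s(\varphi_{-T}\rho_0),\ \sigma+c_0/2\big)-MT.$$
This proves \eqref{e:straight}. Part (a) follows from \eqref{e:psi} and \eqref{e:straight}.

For (b), put $\sigma_1=\min_\pm s(\varphi_{\pm T}\rho_0)$. By \eqref{e:free}, this does not depend on small $T>0$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. At distance at least $h^{1/4}/2$ from $\Gamma$, the elliptic parametrix for \eqref{e:u} shows that $u$ is microlocalized near $|\xi|=1$ modulo $O(h^\infty)$. The only point of $S^*\R^d$ over $q_0$ is $\rho_0$. So, if $\supp a$ is small,
$$\chi(y/h^{1/4})v=\Op(b^+)u+\Op(b^-)u+O(h^\infty),$$
where $b^\pm\in S_{1/4}$ is supported close to $\rho_0$, in $\{y\ge h^{1/4},\ \pm\xi_y\ge-h^{1/4}\}$.

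Near $\rho_0$ we have $\ddot y>0$. Hence $\varphi_{\pm t}(\supp b^\pm)$ stays in $y\ge h^{1/4}/2$ for $0\le t\le T\le\frac12$. At $t=T$ it lies close to $\varphi_{\pm T}\rho_0$. By \eqref{e:egorov}, $\|\chi(y/h^{1/4})v\|=O(h^{\sigma'})$ for any given $\sigma'<\sigma_1$, once $\supp a$ is small enough. Combining this with \eqref{e:A2} and \eqref{e:X} gives
$$\sigma_+\ge\min\big(\sigma_1,\ \sigma_++\tfrac1{16},\ \sigma+\tfrac29\big),\qquad\text{and so}\qquad\sigma_+\ge\min\big(\sigma_1,\sigma+\tfrac29\big).$$
Suppose that $\sigma_1>\sigma+\alpha-\frac56$. Since $\alpha-\frac56\le\frac16<\frac29$, \eqref{e:psi} gives $\sigma_\psi>\sigma$. Then \eqref{e:straight} gives $\sigma_1\le\sigma$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:log}}

If the theorem fails, there is a sequence as in Section \ref{s:pre} with $\alpha<5/6$ and $M<(1-\alpha)/D$. Choose $M'$ with $M<M'<(1-\alpha)/D$. On $S^*\R^d$ define
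$$g(x,\xi)=x\cdot\xi-\tfrac12\Big(\max_{x'\in\Gamma_0}x'\cdot\xi+\min_{x'\in\Gamma_0}x'\cdot\xi\Big).$$
This function is locally Lipschitz, $g\circ\varphi_t=g+t$, and $|g|\le D/2$ over $\Gamma_0$. Let $\rho_0=(x_0,\xi_0)$ minimize the lower semicontinuous function $W=s+M'g$ on $S^*\R^d|_{\overline B}$. By Lemma \ref{l:ns}, $s(\rho_0)<\infty$. We rule out each possible position of $\rho_0$.

Suppose that $x_0\notin\Gamma_0$. By \eqref{e:out} and the convexity of $B$, the point $\varphi_{-t}\rho_0$ lies over $\overline B$ for small $t>0$. By \eqref{e:free}, $W(\varphi_{-t}\rho_0)=W(\rho_0)-(M'-M)t$, which is impossible.

Suppose that $\rho_0$ is glancing. If $\kappa(\rho_0)\ne0$, Lemma \ref{l:curved}(a) gives $W(\varphi_{-T}\rho_0)\le W(\rho_0)-(M'-M)T$. If $\kappa(\rho_0)=0$, Lemma \ref{l:glance} gives $W(\rho^-)\le W(\rho_0)-(M'-M-C\e)T$, with $\e$ arbitrarily small. Both contradict minimality.

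Finally, suppose that $x_0\in\Gamma_0$ and $\rho_0$ is transversal, say $\rho_0=\rho_+$ in Lemma \ref{l:trans}. For small $t>0$, the inequalities $W(\varphi_{-t}\rho_\pm)\ge W(\rho_0)$ read
$$s_\pm^{\rm in}\ge s(\rho_0)+M'\big(g(\rho_+)-g(\rho_\pm)\big)+(M'-M)t .$$
Hence $s_+^{\rm in}>s(\rho_0)$ and $s_-^{\rm in}>s(\rho_0)-(1-\alpha)$. Parts (b) and (c) of Lemma \ref{l:trans} give $s_+^{\rm out}>s(\rho_0)$, which contradicts part (a). \qed

\subsection{Proof of Theorem \ref{t:poly}}

Put $\beta=\alpha-5/6$. Suppose that there is a sequence as in Section \ref{s:pre} with $\tau\le h^N$ for some $N>0$. Then $M=0$. We must show that $N\le C_\Gamma\beta$, and that $N\le2\beta$ in cases (a) and (b).

\smallskip
\emph{Radiation to infinity.} Let $\chi\in C_c^\infty(B)$ be radial and equal to $1$ on $B(0,\varrho-\frac12)$, with $\partial_{|x|}\chi=-\chi_1^2$ for a smooth $\chi_1$. Pairing \eqref{e:u} with $\chi u$ and taking imaginary parts gives
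$$\Re\la hD_{|x|}\chi_1u,\chi_1u\ra=2\tau\int\chi|u|^2\le2h^N .$$
By \eqref{e:out}, $\chi_1u$ is microlocalized in a compact subset of $\{x\cdot\xi>0\}$. So G\aa rding's inequality gives $\|\chi_1u\|=O(h^{N/2})$. Together with \eqref{e:out} and \eqref{e:free}, this shows that
\begin{equation}\label{e:far}
s(\rho)\ge N/2\quad\text{if the forward or the backward ray from }\rho\in S^*\R^d\text{ misses }\Gamma .
\end{equation}

\smallskip
\emph{Location of the minimum.} Let $0<K<N/(2\varrho^2)$, and let $\rho_0=(x_0,\xi_0)$ minimize $W=s-K|x|^2$ on $S^*\R^d|_{\overline B}$. By Lemma \ref{l:ns}, $W(\rho_0)\le0$. Hence
\begin{equation}\label{e:s0}
s(\rho_0)\le K\varrho^2<N/2,
\end{equation}
and $x_0\notin\partial B$ by \eqref{e:far}.

On any line through $x_0$, $|x|$ increases strictly in at least one of the two directions. So $x_0\in\Gamma$, by \eqref{e:free}. Suppose that $\rho_0$ is transversal. Then minimality shows that one of $s_+^{\rm in},s_+^{\rm out}$ and one of $s_-^{\rm in},s_-^{\rm out}$ exceed $s(\rho_0)$. By Lemma \ref{l:trans}(b) and (c), all four do, which contradicts Lemma \ref{l:trans}(a). Therefore $\rho_0$ is glancing.

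By minimality, the points given by Lemma \ref{l:glance} satisfy $|x^\pm|\le|x_0|$. On the other hand,
$$|x^\pm|^2\ge|x_0|^2\pm2Tx_0\cdot\xi_0+(1-2\varrho C_1\e)T^2-O(T^3).$$
Letting $T\to0$, for every admissible $\e$, gives
\begin{equation}\label{e:min}
x_0\cdot\xi_0=0,\qquad|\kappa(\rho_0)|\ge\kappa_0:=\min\Big(1,\frac1{4\varrho C_1}\Big).
\end{equation}
There is $T_0=T_0(\Gamma)\in(0,1]$ such that, at any glancing point with $|\kappa|\ge\kappa_0$, the tangent segment $0<|t|\le T_0$ misses $\Gamma$. By Lemma \ref{l:curved}(b) and \eqref{e:free},
\begin{equation}\label{e:leak}
\min_\pm s(\varphi_{\pm T_0}\rho_0)\le s(\rho_0)+\beta .
\end{equation}

\smallskip
\emph{General $\Gamma$.} By minimality and \eqref{e:min}, $s(\varphi_{\pm T_0}\rho_0)\ge s(\rho_0)+KT_0^2$. So $KT_0^2\le\beta$ for every $K<N/(2\varrho^2)$. Thus $N\le C_\Gamma\beta$ with $C_\Gamma=2\varrho^2/T_0^2$.

\smallskip
\emph{Convex $\Gamma$.} Since $\kappa(\rho_0)\ne0$, the line through $\rho_0$ meets $\Gamma$ only at $x_0$. Then \eqref{e:far}, \eqref{e:s0} and \eqref{e:leak} give $N/2\le K\varrho^2+\beta$. Letting $K\to0$ gives $N\le2\beta$.

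\smallskip
\emph{Plane curves, $\alpha<1$.} Call a subset of the two-dimensional manifold of lines \emph{null} if its one-dimensional Hausdorff measure is zero. The map sending a point of $\Gamma$ to its tangent line is an immersion where the curvature is nonzero, and has zero derivative elsewhere. So the tangent lines at points of zero curvature form a null set.

Near a point $x$ of nonzero curvature, write the tangent lines as $\{x'\cdot(\cos\theta,\sin\theta)=p(\theta)\}$. At the parameter corresponding to $x$ we have $p'(\theta)=x\cdot(-\sin\theta,\cos\theta)$. Thus two distinct such points with the same tangent line give a transversal crossing of two curves of lines. These pairs of points are isolated, hence countable. It follows that the lines tangent to $\Gamma$ at more than one point form a null set.

Let $\mathcal N$ consist of these lines and all their iterated reflections at transversal intersections with $\Gamma$. Reflection is described by countably many local diffeomorphisms, so $\mathcal N$ is null. Reflection is also symmetric, so it preserves the complement of $\mathcal N$.

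Let $m_0$ be the infimum of $s(\rho)$ over those $\rho\in S^*\R^2$ that are not over $\Gamma$ and whose line is not in $\mathcal N$. By \eqref{e:far} and the normalization, $m_0\ge0$. For such a $\rho$, one of its two rays meets $\Gamma$ only transversally, and hence finitely often. Beyond the last crossing, $s\ge N/2$. At each crossing, $k\ge m_0$ by Lemma \ref{l:trans}(b). So Lemma \ref{l:trans}(c) and \eqref{e:free} give
$$s(\rho)\ge\min(N/2,\ m_0+1-\alpha).$$
Since $\alpha<1$, taking the infimum shows that $m_0\ge N/2$.

The points of $\Gamma$ with nonzero curvature and tangent line in $\mathcal N$ have total length zero. The normal lines at these points therefore cover a set of area zero. We may assume from the start that the origin lies outside this set. Then \eqref{e:min} shows that the line through $\rho_0$ is not in $\mathcal N$. By \eqref{e:s0} and \eqref{e:leak}, $N/2\le K\varrho^2+\beta$. Letting $K\to0$ completes the proof. \qed

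\section{Existence of Resonances}\label{s:exist}

We prove Theorem \ref{t:sharp}. Now $V_0>0$ and $D=\diam\Gamma$. Theorem \ref{t:log}, with $\alpha>0$ arbitrarily small, shows that the lower limit is at least $1/D$. For $M>1/D$, let $\mathcal E_M$ be the set of $\mu>0$ such that $P_\mu$ has no resonances with $\Im\lambda\ge-M\log\Re\lambda$ and $\Re\lambda$ sufficiently large. It suffices to prove that $\mathcal E_M$ is finite. Suppose that it is infinite, and fix $M'$ with $1/D<M'<M$.

\subsection{An upper bound on localized traces}

Let $S(\lambda)=V_0G(\lambda)$. In $|\Im\lambda|\le M\log\Re\lambda$, the free resolvent is polynomially bounded from $H^{-1}_{\rm comp}$ to $H^1_{\rm loc}$. Hence $S(\lambda)$ is polynomially bounded from $L^2(\Gamma)$ to $H^{1/2}(\Gamma)$, and so in the Schatten class of order $2d$. The regularized determinant
$$\mathcal F_\mu(\lambda)=\det\nolimits_{2d}(I+\mu S(\lambda))$$
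is holomorphic, vanishes exactly at the resonances, and satisfies $\log|\mathcal F_\mu|\lesssim|\lambda|^C$. In this subsection, exponents denoted by $C$ depend only on $\Gamma$ and $M$.

By \cite[Theorem 2]{GS}, $\|G(\lambda)\|_{L^2\to L^2}\lesssim\lambda^{-1/2}\log\lambda$ for real $\lambda\ge2$. So, for large real $\lambda$,
\begin{equation}\label{e:series}
\log\mathcal F_\mu(\lambda)=\sum_{n\ge2d}\frac{(-1)^{n-1}}n\mu^n\tr S(\lambda)^n,\qquad|\tr S(\lambda)^n|\le\lambda^{C-n/3}.
\end{equation}
If $\mu\in\mathcal E_M$, the Borel--Carath\'eodory inequality shows that $\log\mathcal F_\mu$ extends holomorphically, with the bound $O(|\lambda|^C)$, to a slightly deeper region than $-M'\log\Re\lambda\le\Im\lambda\le0$, for $\Re\lambda$ large.

Let $k\ge d$. Choose $0\le\chi\in C_c^\infty(\R)$, supported in $|t-2kD|\le D/2$ and equal to $1$ near $2kD$. For large real $\lambda$, put
$$\mathcal T[f](\lambda)=\int_{\lambda/2}^{2\lambda}\check\chi(\lambda-\sigma)f(\sigma)\,d\sigma,\qquad\check\chi(\sigma)=\int\chi(t)e^{it\sigma}\,dt .$$
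Move the contour down to $\Im\sigma=-M'\log\lambda$. The vertical sides contribute $O(\lambda^{-\infty})$, and so
$$\mathcal T[\log\mathcal F_\mu]=O\big(\lambda^{C-(2k-1)DM'}\big),\qquad\mu\in\mathcal E_M .$$
By \eqref{e:series}, the terms with $n>n_0$ obey the same bound when $n_0=n_0(k)\ge2k$ is large. The remaining terms form a polynomial in $\mu$ of degree at most $n_0$. Evaluating it at $n_0+1$ points of $\mathcal E_M$ shows that each coefficient obeys this bound. Since $DM'>1$, we may fix $k$ so large that
\begin{equation}\label{e:up}
\mathcal T[\tr S^{2k}]=O(\lambda^{-2k-2}).
\end{equation}

\subsection{The contribution of the diameters}

For $x\in\Gamma^{2k}$, let $r_j=|x_j-x_{j+1}|$, with indices taken modulo $2k$. Put $L(x)=\sum_jr_j\le2kD$. The kernel of $\mathcal R_0(\sigma)$ is given by a Hankel function. It has the form $e^{i\sigma r}a_0(\sigma,r)$, where $r$ is the distance and
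$$|(\sigma\partial_\sigma)^ja_0|\le C_j\sigma^{d-2}r^{3/2-d}\qquad(\sigma\ge1,\ r\le D).$$
For $r$ bounded below,
$$a_0\sim c_d\,\sigma^{(d-3)/2}r^{(1-d)/2}\sum_{j\ge0}c_{d,j}(i\sigma r)^{-j},\qquad c_d\ne0,\quad c_{d,0}=1,\quad c_{d,j}\in\R .$$
Therefore
$$\tr S(\sigma)^{2k}=\int_{\Gamma^{2k}}e^{i\sigma L}a(\sigma,x)\,dx,\qquad a=\prod_jV_0(x_j)a_0(\sigma,r_j).$$
The amplitude $a$ is a symbol in $\sigma$ with values in $L^1(\Gamma^{2k})$. Expand it in a Taylor series about $\sigma=\lambda$, and use
$$\int\check\chi(\lambda-\sigma)(\sigma-\lambda)^je^{i\sigma L}\,d\sigma=2\pi e^{i\lambda L}(-i)^j\chi^{(j)}(L).$$
On the support of $\chi(L)$, every $r_j$ is at least $D/2$. We obtain an asymptotic expansion
$$\mathcal T[\tr S^{2k}]\sim c\,\lambda^{k(d-3)}\sum_{j\ge0}(i\lambda)^{-j}\int_{\Gamma^{2k}}e^{i\lambda L}b_j\,dx,\qquad c\ne0 .$$
The $b_j$ are smooth and real, and $b_0=\chi(L)\prod_jV_0(x_j)r_j^{(1-d)/2}$.

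Let $j_0=k(d-1)+1$, and consider the entire function
$$H(\lambda)=\sum_{j=0}^{j_0}(i\lambda)^{j_0-j}\int_{\Gamma^{2k}}e^{i\lambda(L-2kD)}b_j\,dx .$$
By \eqref{e:up}, $H$ is bounded on the positive real axis. Since the $b_j$ are real, it is bounded on all of $\R$. Since $L\le2kD$, it is polynomially bounded in $\Im\lambda\le0$. By the Phragm\'en--Lindel\"of theorem, it is bounded in that half plane.

On the other hand, $b_0$ is bounded below by a positive constant near $\{L=2kD\}$. Also, $L$ is smooth near a point where it attains its maximum $2kD$, and $\Gamma^{2k}$ has dimension $2k(d-1)$. Hence, for $\sigma\to+\infty$ and some $c'>0$,
$$H(-i\sigma)\ge c'\sigma^{j_0}\operatorname{vol}\{L\ge2kD-\sigma^{-1}\}-O(e^{-c'\sigma})\gtrsim\sigma^{j_0-k(d-1)}=\sigma .$$
This contradiction shows that $\mathcal E_M$ is finite, and proves Theorem \ref{t:sharp}. \qed

\begin{thebibliography}{99}

\bibitem{BZH} M.~Barr, M.~Zaletel, and E.~Heller. Quantum corral resonance widths: lossy scattering as acoustics. \emph{Nano Letters}, 10:3253--3260, 2010.

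\bibitem{Burq} N.~Burq. D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel. \emph{Acta Math.}, 180:1--29, 1998.

\bibitem{BGT} N.~Burq, P.~G\'erard, and N.~Tzvetkov. Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds. \emph{Duke Math. J.}, 138:445--486, 2007.

\bibitem{DMW} K.~Datchev, J.~Marzuola, and J.~Wunsch. Newton polygons and resonances of multiple delta-potentials. \emph{Trans. Amer. Math. Soc.}, 377, 2024.

\bibitem{DZ} S.~Dyatlov and M.~Zworski. \emph{Mathematical theory of scattering resonances}. Grad. Stud. Math. 200. Amer. Math. Soc., 2019.

\bibitem{Exner} P.~Exner. Leaky quantum graphs: a review. In \emph{Analysis on graphs and its applications}, Proc. Sympos. Pure Math. 77, pages 523--564. Amer. Math. Soc., 2008.

\bibitem{Circle} J.~Galkowski. Resonances for thin barriers on the circle. arXiv:1410.0340.

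\bibitem{Memoir} J.~Galkowski. Distribution of resonances in scattering by thin barriers. \emph{Mem. Amer. Math. Soc.}, 259(1248), 2019.

\bibitem{Sabine} J.~Galkowski. The quantum Sabine law for resonances in transmission problems. \emph{Pure Appl. Anal.}, 1:27--100, 2019.

\bibitem{GS} J.~Galkowski and H.~Smith. Restriction bounds for the free resolvent and resonances in lossy scattering. \emph{Int. Math. Res. Not.}, 2015. arXiv:1401.6243.

\bibitem{GW} J.~Galkowski and J.~Wunsch. Propagation for Schr\"odinger operators with potentials singular along a hypersurface. arXiv:2302.08154.

\bibitem{GaW} O.~Gannot and J.~Wunsch. Semiclassical diffraction by conormal potential singularities. arXiv:1806.01813.

\bibitem{Hor} L.~H\"ormander. \emph{The analysis of linear partial differential operators III}. Springer, 1985.

\bibitem{Martinez} A.~Martinez. Resonance free domains for non globally analytic potentials. \emph{Ann. Henri Poincar\'e}, 3:739--756, 2002.

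\bibitem{MS} R.~Melrose and J.~Sj\"ostrand. Singularities of boundary value problems I. \emph{Comm. Pure Appl. Math.}, 31:593--617, 1978.

\bibitem{PV} G.~Popov and G.~Vodev. Resonances near the real axis for transparent obstacles. \emph{Comm. Math. Phys.}, 207:411--438, 1999.

\bibitem{SZ} J.~Sj\"ostrand and M.~Zworski. Lower bounds on the number of scattering poles. \emph{Comm. Partial Differential Equations}, 18:847--857, 1993.

\bibitem{Tataru} D.~Tataru. On the regularity of boundary traces for the wave equation. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 26:185--206, 1998.

\bibitem{Zw} M.~Zworski. \emph{Semiclassical analysis}. Grad. Stud. Math. 138. Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
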